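\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\db}{\bar\partial}
\newcommand{\OBV}{O_{\mathrm{BV}}}
\newcommand{\DBV}{\Delta_{\mathrm{BV}}}
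\newcommand{\Cch}{\tilde C^{\mathrm{ch}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Trace maps on chiral Weyl algebras in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct chiral Weyl algebras on compact complex manifolds of any dimension, together with a trace map, given by Feynman integrals, from the chiral chain complex to the BV algebra of zero modes. We prove that the trace map is a quasi-isomorphism. This extends a theorem of Gui for Riemann surfaces. The manifold need not be K\"ahler or algebraic, and the pairing may be degenerate and may contain derivatives. The theorem persists after adding any perturbative interaction that solves the local quantum master equation.
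\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Correlation functions of a holomorphic quantum field theory are singular differential forms on configuration spaces. Their integrals obey identities dictated by the operator product expansion. On a Riemann surface these identities are organized by the chiral chain complex of Beilinson and Drinfeld \cite{BD}. In the Batalin--Vilkovisky (BV) formalism, the path integral should be a chain map from this complex to the functions on zero modes.

Gui and Li \cite{GL} constructed such a trace map for the $\beta\gamma$--$bc$ system on an elliptic curve. Gui \cite{Gui} extended it to the chiral Weyl algebra of a symplectic bundle on any compact Riemann surface and proved that it is a quasi-isomorphism. He suggested that the construction might extend to chiral algebras in higher dimension, which were introduced by Francis and Gaitsgory \cite{FG}. Explicit models of higher chiral algebras have since been found on affine space \cite{FGY,GWW}. In this paper we construct the Weyl algebra and its trace map on every compact complex manifold.

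Let $X$ be a compact connected complex manifold of dimension $d$. Let $E$ be a bounded complex of holomorphic super vector bundles whose differential $d_E$ is a holomorphic differential operator. Let $\kappa$ be a Poisson kernel on $E$ (Definition \ref{def:kappa}). The basic example is the inverse of a symplectic pairing $E\otimes E\to\omega_X$ of degree $d-1$, but $\kappa$ may be degenerate and may contain derivatives. Let $\HH$ be a space of representatives for the cohomology of $\Omega^{0,\bullet}(X,E)$. The class of $\kappa$ defines a BV operator $\DBV$ on the algebra $\OBV$ of polynomial functions on $\HH$. Our main result is the following.

\begin{thm}[= Proposition \ref{prop:prop} and Theorems \ref{thm:wick}, \ref{thm:main}]\label{thm:intro1}
For every $(X,E,\kappa)$ there is a propagator $P$ with semi-meromorphic singularities on the blow-up of the diagonal. Wick's formula with this propagator defines a homotopy chiral algebra $\cA_E$ on $X$. The sum of Feynman integrals
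\[
\Tr(\eta)=\mathrm{p.v.}\!\int_{X[n]}\ev\Big(e^{\sum_{s<t}\partial_P^{st}}\eta\Big)
\]
defines a quasi-isomorphism
\[
\Tr:\Cch(X,\cA_E)\longrightarrow(\OBV,-\DBV).
\]
Here $X[n]$ is the Fulton--MacPherson compactification, $\partial^{st}_P$ contracts the insertions $s$ and $t$ with $P$, and $\ev$ evaluates the remaining fields on $\HH$.
\end{thm}

The algebra $\cA_E$ is independent of $P$ up to isomorphism (Proposition \ref{prop:envelope}). For $d=1$, $d_E=0$ and a symplectic pairing, we recover \cite[Theorem 1.1]{Gui}; see Section \ref{sec:curves}.

On a curve the diagonal is a divisor, the Szeg\H{o} kernel has an ordinary pole along it, and there is only one chiral operation. All of this fails for $d\ge2$, and three things have to be supplied. The first is a multiplicative model for forms with singularities on the diagonals, with residues and integrals that need no choices. We obtain it from principal value currents on $X[n]$. The second is a propagator that belongs to this model. We deduce its existence from an acyclicity statement and do not use a metric. The third is a chiral Hochschild--Kostant--Rosenberg (HKR) theorem on a manifold that need not be algebraic. We reduce it to the contractibility of the Ran space.

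The trace map also applies to interacting theories.

\begin{thm}[= Theorem \ref{thm:int}]\label{thm:intro2}
Let $\tau$ be a local interaction with coefficients in the maximal ideal of an Artin algebra $R$. Suppose that $\tau$ solves the local quantum master equation. Then $\tau$ deforms $\cA_E$ to a homotopy chiral algebra $\cA^\tau_E$, and $\eta\mapsto\Tr(\eta\boxtimes e^\tau)$ is a quasi-isomorphism
\[
\Cch(X,\cA^\tau_E)\longrightarrow(\OBV\otimes R,-\DBV).
\]
Moreover, the partition function $\Tr(e^\tau)$ is annihilated by $\DBV$.
\end{thm}

The last assertion extends one direction of Li's correspondence \cite{Li} between vertex algebras and the quantum master equation. Its extension to curves of higher genus was proposed in \cite{Gui}.

We now discuss related work. For algebraic $X$, the chiral homology of a chiral envelope is computed abstractly in \cite[\S4.8]{BD} and \cite[\S6]{FG}. Those results predict the target of our map, but give no formula for the map. Our Wick conjugation follows \cite{GL,Gui}, and a fermionic version on curves appears in \cite{Zu}. Free field chiral algebras on $\C^d$, with operations given by higher residues and Wick's formula, are due to Gui, Wang and Williams \cite{GWW}. The use of principal values on $X[n]$ to define holomorphic Feynman integrals is due to Wang and Yan \cite{WY1}, who treat the Green kernel of a real-analytic K\"ahler metric. See also \cite{WY2,LYZ}, and \cite{LZ} for curves. Our currents are almost semi-meromorphic in the sense of \cite{AW}, and related resolutions of moderate cohomology appear in \cite{SK}. Defining a quantization through a parametrix and comparing different choices is an idea of Costello \cite{Co}.

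Two limitations should be stated. First, like \cite{GWW}, we work with an explicit chain-level notion of chiral algebra. We prove that $\cA_E$ has the operator products and the PBW property of a twisted chiral envelope. We do not construct a comparison functor to the $\infty$-category of \cite{FG}. Second, the trace map is explicit in terms of $P$, but we give no closed formula for $P$ on a general manifold.

\section{Conventions}

\begin{itemize}
\item $X$ is a compact connected complex manifold of dimension $d\geq1$, and all sheaves are analytic. Objects are $\mathbb Z$-graded and may carry an additional parity. Signs follow the Koszul rule for the total parity.

\item $\cS$ is the category of non-empty finite sets and surjections. We write $\mathsf Q(I)$ for the set of quotients $I\twoheadrightarrow T$, and $\Delta^{(I/T)}:X^T\to X^I$ for the corresponding embedding. The big diagonal of $X^I$ is $\Delta_I$, and its complement is $\Conf_I$. For $S\subset I$, the quotient $I/S$ collapses $S$ to a point. Direct images of $\cD$-modules are denoted by $f_*$, and those of sheaves by $f_\bullet$.

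\item For a complex manifold $Y$, $\cQ_Y$ is the Dolbeault algebra of smooth $(0,\bullet)$-forms. We write $\cK_Y$ for the complex of currents in which $\cK_Y^{-q}$ is dual to compactly supported $(0,q)$-forms. It is a $\cQ_Y$-module and a right $\cD_Y$-module, with $\langle u\xi,\varphi\rangle=\langle u,\xi\varphi\rangle$. It resolves $\omega_Y[\dim Y]$ and is covariant for proper holomorphic maps.

\item For a right $\cD_Y$-module $M$, put $\DR(M)=M\otimes\wedge^{-\bullet}\Theta_Y$. Thus $\DR(\cK_Y)$ is the complex of all currents. For a closed embedding $i$ there is a natural quasi-isomorphism $i_\bullet\DR(M)\to\DR(i_*M)$. For a left module $N$ there is a projection formula $i_*M\otimes N=i_*(M\otimes i^*N)$.

\item The complexes of sheaves whose global sections we take consist of fine sheaves. Hence taking global sections preserves their quasi-isomorphisms.
\end{itemize}

\section{Chiral Weyl algebras}

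In this section we construct the unit chiral algebra from principal values, prove that propagators exist, and define the chiral Weyl algebra by Wick's formula.

\subsection{Principal values and residues}

Let $\pi:X[I]\to X^I$ be the Fulton--MacPherson compactification \cite{FM}. Its construction is local on $X$, so it applies to complex manifolds. The space $X[I]$ is smooth and compact, and $\pi$ is an isomorphism over $\Conf_I$. The preimage $D$ of $\Delta_I$ is a normal crossing divisor, which is the union of smooth divisors $D_S$ indexed by the subsets $S\subset I$ with $|S|\ge2$. For $J\subset I$ the projection lifts to $X[I]\to X[J]$. The space $X[2]$ is the blow-up of $X^2$ along the diagonal.

Put $\cQ_{[I]}=\pi_\bullet\big(\cQ_{X[I]}(*D)\big)$. Its sections are called \emph{semi-meromorphic forms}. In local coordinates on $X[I]$ they are smooth forms divided by a power of a holomorphic equation of $D$. They form a dg algebra, they pull back along projections, and they are determined by their restriction to $\Conf_I$. Holomorphic vector fields on $X^I$ lift meromorphically to $X[I]$, so $\cQ_{[I]}$ is a left $\cD_{X^I}$-module.

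A section $\alpha$ of $\omega_{X^I}\otimes\cQ_{[I]}$ defines a current by the principal value of Herrera and Lieberman \cite{HL}:
\[
\langle[\alpha],\varphi\rangle=\mathrm{p.v.}\!\int_{X[I]}\alpha\wedge\pi^*\varphi .
\]
The map $\alpha\mapsto[\alpha]$ is injective, and it is linear over $\cQ_{X^I}$ and $\cD_{X^I}$ (Section \ref{app:res}). Denote its image by $\omega_{[I]}\subset\cK_{X^I}$. This is a $\cQ_{[I]}$-module. Let $\db_0$ be its differential computed on $\Conf_I$. Define
\[
\cU_I=\bigoplus_{T\in\mathsf Q(I)}\Delta^{(I/T)}_*\omega_{[T]} .
\]
Pushing currents forward gives a map $\cU_I\to\cK_{X^I}$.

\begin{prop}\label{prop:unit}
\begin{enumerate}
\item The map $\cU_I\to\cK_{X^I}$ is injective, and its image is a subcomplex. More precisely, for $u\in\omega_{[I]}$,
\[
\db u=\db_0u+\sum_{S\subset I,\ |S|\ge2}\Res_Su,\qquad \Res_Su\in\Delta_*\omega_{[I/S]} .
\]
\item The inclusion $\cU_I\to\cK_{X^I}$ is a quasi-isomorphism.
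\end{enumerate}
\end{prop}

The proof is in the Appendix. We shall use three immediate observations.
\begin{itemize}
\item[(R1)] $\Res_S$ is linear over $\cQ_{X^I}$ and $\cD_{X^I}$, because the summands of $\cU_I$ are submodules.
\item[(R2)] Let $U_S\subset X^I$ be the open set where $x_i\neq x_j$ for every pair $i\ne j$ not contained in $S$. A section of $\Delta_*\omega_{[I/S]}$ is determined by its restriction to $U_S$.
\item[(R3)] Currents in $\Delta_*^{(I/T)}\omega_{[T]}$ have antiholomorphic degree at least $d(|I|-|T|)$.
\end{itemize}

\subsection{Homotopy chiral algebras}

Let $\cV$ be a graded left $\cD_X$-module which is an increasing union of vector bundles, and let $\cA=\omega_X\otimes\cV[d-1]$. Put
\[
\cM_T=\omega_{[T]}\otimes_{\cO}\cV^{\boxtimes T},\qquad
C_I=\bigoplus_{T\in\mathsf Q(I)}\Delta_*^{(I/T)}\cM_T .
\]
The module $\cM_T$ plays the role of $(\cA[1])^{\boxtimes T}(*\Delta_T)_{\cQ}$ in \cite{Gui}. We write $\cM_n$ when $T=\{1,\dots,n\}$. Multiplication of forms gives an external product $C_I\boxtimes C_J\to C_{I\sqcup J}$. Following \cite[\S3.4]{BD} and \cite{FG}, we describe a chiral algebra by its Chevalley--Cousin complex.

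\begin{defn}\label{def:ca}
A \emph{homotopy chiral algebra} structure on $\cA$ is a family of $\cD_{X^I}$-linear differentials $\bd$ on the $C_I$, obeying the Leibniz rule over $\cQ_{X^I}$, with the following properties.
\begin{itemize}
\item[(a)] For each surjection $I\to J$, the inclusion $\Delta_*C_J\to C_I$ is a chain map.
\item[(b)] The external product is a chain map over the open set where $x_i\ne x_j$ for all $i\in I$ and $j\in J$.
\end{itemize}
The components $\ell_n:\cM_n\to\Delta_*\cM_1$ of $\bd$ are the \emph{chiral operations}.
\end{defn}

The equation $\bd^2=0$ expresses the $L_\infty$ relations among the $\ell_n$. By (a), it is enough to specify $\bd$ on each $\cM_T\subset C_T$.

\begin{exa}\label{exa:comm}
Let $\cV$ be a commutative dg $\cD_X$-algebra with differential $d_{\cV}$. The projection formula and the multiplication of $\cV$ give a surjection
\[
m:\cU_I\otimes\cV^{\boxtimes I}\longrightarrow C_I .
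\]
On $\cM_T$ define
\[
\bd_{\Sym}=\db_0+d_\cV+\sum_{|S|\geq 2} m\circ\Res_S .
\]
By associativity, $m$ intertwines $\db+d_\cV$ with $\bd_{\Sym}$. Hence $\bd_{\Sym}^2=0$. Over the open set in (b) we have $X[I\sqcup J]=X[I]\times X[J]$, and the external product is the tensor product of currents. So (b) holds. The case $\cV=\cO_X$ is the unit chiral algebra, for which $C_I=\cU_I$.
\end{exa}

\subsection{Propagators}

Let $(E,d_E)$ be as in the introduction. Put $\cE=\Omega^{0,\bullet}(X,E)$, and write
\[
\nabla=\db+d_E,\qquad\nabla_0=\db_0+d_E .
\]
Fix a graded space of cocycles $\HH\subset\cE$ that maps isomorphically onto the cohomology. If $d_E=0$, one may take the harmonic forms for any Hermitian metrics.

Hodge theory gives a continuous retraction of $(\cE,\db)$ onto a finite-dimensional space. The perturbation lemma applies to $d_E$, with finite sums because $E$ is bounded. It follows that $\HH$ is finite-dimensional and that $\HH\to\cE$ is a continuous homotopy equivalence. Taking completed tensor powers, so is
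\begin{equation}\label{eq:kunneth}
\HH^{\otimes k}\longrightarrow\cE^{\widehat\otimes k}=\Omega^{0,\bullet}(X^k,E^{\boxtimes k}).
\end{equation}

Let $\mathscr U$ be the space of global sections of $\cU_2\otimes\omega_{X^2}^{-1}\otimes(E\boxtimes E)$. We regard them as $(0,\bullet)$-currents with values in $E\boxtimes E$, graded by form degree plus degree in $E\boxtimes E$.

\begin{defn}\label{def:kappa}
A \emph{Poisson kernel} is a symmetric element $\kappa\in\mathscr U$ of degree $1$, with $d_E\kappa=0$, which is a holomorphic section of $\Delta_*\omega_X\otimes\omega_{X^2}^{-1}\otimes(E\boxtimes E)$.
\end{defn}

Thus $\kappa$ is locally a holomorphic differential operator applied to the delta current of the diagonal. It has form degree $d$, and $\nabla\kappa=0$. The kernels $\kappa$, $P$ and $H$ are always taken even for the additional parity.

Let $\cL=\mathrm{Diff}(E,\cO_X)=\cD_X\otimes E^\vee$ be the complex of linear local observables. The rule $a\boxtimes b\mapsto(a\boxtimes b)\kappa$ is a Lie* pairing on $\omega_X\otimes\cL[d-1]$. It defines a central extension $\cL^\flat$ by the unit $\omega_X[d-1]$.

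\begin{defn}
A \emph{parametrix} is a symmetric semi-meromorphic form $P$ on $X^2$ with values in $E\boxtimes E$, of total degree $0$ and smooth in form degrees $\ge d$, such that
\begin{equation}\label{eq:P}
\nabla[P]=\kappa+H\qquad\text{with $H$ smooth.}
\end{equation}
It is a \emph{propagator} if $H\in\HH\otimes\HH$.
\end{defn}

Equation \eqref{eq:P} says that $\Res_{\{1,2\}}P=\kappa$ and $\nabla_0P=H$. In particular $\nabla H=0$.

\begin{lem}\label{lem:stair}
Let $u\in\mathscr U$ be homogeneous. Suppose that $\nabla u$ is smooth and that $u$ is smooth in form degrees $>q$. Then $u=\nabla v+G$, where $G$ is smooth and $v\in\mathscr U$ has components only in form degrees $<q$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:unit}(2), the quotient of $\mathscr U$ by the smooth forms is $\db$-acyclic. Let $u_q$ be the component of form degree $q$. Then $\db u_q=(\nabla u)_{q+1}-d_Eu_{q+1}$ is smooth. Hence $u_q-\db v_{q-1}$ is smooth for some $v_{q-1}\in\mathscr U$ of form degree $q-1$. Now $u-\nabla v_{q-1}$ satisfies the hypothesis with $q-1$ in place of $q$. We conclude by induction.
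\end{proof}

\begin{prop}\label{prop:prop}
Propagators exist. Their kernel $H\in\HH\otimes\HH$ depends only on $\kappa$ and $\HH$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:stair} to $u=\kappa$ with $q=d$. We get $\nabla v=\kappa+H_1$, where $H_1$ is smooth and $v$ has form degrees $<d$. By (R3), $v$ has no component on the diagonal, so it is the principal value of a semi-meromorphic form. By \eqref{eq:kunneth}, $H_1=H+\nabla G$ with $H\in\HH\otimes\HH$ and $G$ smooth. The symmetrization of $v-G$ is a propagator. For any propagator, $H$ is the unique element of $\HH\otimes\HH$ cohomologous to $-\kappa$.
\end{proof}

\subsection{Wick's formula}

From now on $\cV=\Sym_{\cO_X}\cL$. We filter it by polynomial degree.

For a section $e$ of $\cQ_X\otimes E$, let $\partial_e$ be the derivation of $\cQ_X\otimes\cV$ given by differentiation in the direction $e$. Let $K$ be a symmetric semi-meromorphic kernel, written formally as $\sum e'\boxtimes e''$. For $s\neq t$ in $T$ put
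\[
\partial_K^{st}=\sum\partial^{(s)}_{e'}\partial^{(t)}_{e''}\quad\text{on }\cQ_{[T]}\otimes\cV^{\boxtimes T}.
\]
This operator removes a generator $a$ from slot $s$ and a generator $b$ from slot $t$, and multiplies by $\pm(a\boxtimes b)K(x_s,x_t)$. If $K$ is smooth, we also have the self-loops $\partial_K^{tt}=\frac12\sum\partial_{e'}^{(t)}\partial_{e''}^{(t)}$, and we put
\[
\partial_K=\sum_{s<t}\partial_K^{st}+\sum_t\partial^{tt}_K .
\]
All these operators are linear over $\cQ_{[T]}$ and $\cD_{X^T}$, so they act on $\cM_T$. They graded commute with each other, they lower polynomial degree by two, and $[\nabla_0,\partial^{st}_K]=\partial^{st}_{\nabla_0K}$. For smooth $K$, the operator $\partial_K$ also acts on $\cU_I\otimes\cV^{\boxtimes I}$. It commutes with $m$ by the Leibniz rule, and so
\begin{equation}\label{eq:smooth}
[\bd_{\Sym},\partial_K]=\partial_{\nabla K}\quad\text{on }C_I .
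\end{equation}

Fix a parametrix $P$. For $S\subset T$ put $\cW_S=\exp\sum_{\{s,t\}\subset S,\,s\neq t}\partial_P^{st}$, the sum being over unordered pairs. Let $\cW$ be the automorphism of $C_I$ that acts by $\Delta_*\cW_T$ on the summand indexed by $T$. On $\cM_T$ define
\begin{equation}\label{eq:d}
\bd_\cA=\nabla_0-\sum_{t\in T}\partial_H^{tt}+\sum_{S\subset T,\ |S|\ge2}m\circ\Res_S\circ\cW_S .
\end{equation}

\begin{thm}\label{thm:wick}
We have $\cW\circ\bd_\cA=(\bd_{\Sym}-\partial_H)\circ\cW$. The operators $\bd_\cA$ define a homotopy chiral algebra structure on $\omega_X\otimes\cV[d-1]$.
\end{thm}

\begin{proof}
Since $\nabla_0P=H$,
\[
(\nabla_0-\partial_H)\cW_T=\cW_T\Big(\nabla_0+\sum_{s<t}\partial_H^{st}-\partial_H\Big)=\cW_T\Big(\nabla_0-\sum_t\partial_H^{tt}\Big).
\]
It remains to compare the components that land in $\Delta_*\cM_{T/S}$. Write $\cW_T=\cW'\cW_S$, where $\cW'$ involves the pairs not contained in $S$. Over $U_S$ the kernels occurring in $\cW'$ are smooth, so $\cW'$ commutes with $\Res_S$ there by (R1). If $\bullet\in T/S$ is the image of $S$ and $t\notin S$, the Leibniz rule gives $m\circ\sum_{s\in S}\partial_P^{st}=\partial_P^{\bullet t}\circ m$. Therefore
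\[
m\circ\Res_S\circ\cW_T=\cW_{T/S}\circ m\circ\Res_S\circ\cW_S
\]
over $U_S$. By (R2) this holds everywhere, which proves the first assertion.

The operator $\partial_H$ is odd, so $\partial_H^2=0$. Together with \eqref{eq:smooth} this gives $(\bd_{\Sym}-\partial_H)^2=0$, and hence $\bd_\cA^2=0$. Linearity, the Leibniz rule and (a) are clear from \eqref{eq:d}. Over the open set in (b), the residue $\Res_S$ vanishes unless $S$ lies in one factor. In that case $\cW_S$ acts on that factor only. So (b) follows from Example \ref{exa:comm}.
\end{proof}

We call this the \emph{chiral Weyl algebra} $\cA_E$. Its operations are
\[
\ell_1=\nabla-\partial_H^{11},\qquad \ell_n=m\circ\Res_{\{1,\dots,n\}}\circ\,e^{\sum_{s<t}\partial_P^{st}}\quad(n\geq 2).
\]
They depend only on the germ of $P$ along the diagonal. The proof above used only that $P$ is symmetric of degree $0$ and that $\nabla_0P$ is smooth. It applies without change to kernels with coefficients in a commutative dg algebra.

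\begin{prop}\label{prop:envelope}
\begin{enumerate}
\item The associated graded of $\bd_\cA$ for the polynomial filtration is $\bd_{\Sym}$.
\item On sections without poles and with values in $(\cO_X\oplus\cL)^{\boxtimes n}$, we have $\ell_1=\nabla$, the operation $\ell_2$ is the bracket of $\cL^\flat$, and $\ell_n=0$ for $n\geq3$.
\item For two parametrices $P,P'$ there are isomorphisms $\Phi$ between the resulting complexes $C_I$. They are linear over $\cQ_{X^I}$ and $\cD_{X^I}$, commute with the maps in \textup{(a)} and \textup{(b)}, and induce the identity on $\gr$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is clear. In (2), the statements about $\ell_1$ and $\ell_2$ follow from \eqref{eq:P} and (R1). Let $n\geq3$. Each slot is contracted at most once. So each term of $\cW\eta$ is a smooth form times a product of $k\le n/2$ singular factors, each of form degree at most $d-1$. The residue of this product has form degree at most $k(d-1)+1<d(n-1)$. By (R3), its component on the small diagonal vanishes.

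For (3), Lemma \ref{lem:stair} with $q=d-1$ gives $P'-P=\nabla_0B+G$. Here $G$ is smooth and $B$ is semi-meromorphic, and both may be taken symmetric. Over the dg algebra $\C[t,dt]$, with differential $d_t$, put
\[
\tilde P=P+t(P'-P)+dt\,B .
\]
Then $(d_t+\nabla_0)\tilde P=H+t(H'-H)+dt\,G$ is smooth. Theorem \ref{thm:wick} gives a differential $d_t+\bd(t)+dt\,\beta(t)$ on $C_I[t,dt]$, where $\bd(0)$ and $\bd(1)$ are the differentials for $P$ and $P'$. Its square is zero, so $\dot\bd=[\bd,\beta]$.

The operator $\beta(t)$ lowers polynomial degree. Hence the equation $\dot\Phi=-\beta\Phi$, $\Phi(0)=1$, is solved by a locally finite sum of iterated integrals. Both $\bd(t)\Phi(t)$ and $\Phi(t)\bd(0)$ solve this differential equation with initial value $\bd(0)$, so they are equal. Finally, $\beta(t)$ is linear over $\cQ_{X^I}$ and $\cD_{X^I}$, commutes with the maps in (a), and is a derivation for the product in (b). So $\Phi=\Phi(1)$ has the required properties.
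\end{proof}

\section{Chiral homology and trace map}

\subsection{Chiral homology}

We use the same recipe as \cite[\S4.2]{BD} and \cite{Gui}.

\begin{defn}
The \emph{chiral chain complex} of a homotopy chiral algebra $\cA$ is
\[
\Cch(X,\cA)=\hocolim_{I\in\cS^{\mathrm{op}}}\Gamma\big(X^I,\DR(C_I)\big).
\]
The homotopy colimit is the direct sum totalization of the simplicial replacement. The \emph{chiral homology} is $H^{\mathrm{ch}}_i(X,\cA)=H^{-i}\Cch(X,\cA)$.
\end{defn}

We need two standard properties of homotopy colimits of contravariant diagrams on a small category.
\begin{itemize}
\item[(H1)] For an object $c$ and a complex $B$, the homotopy colimit of $\C[\Hom(-,c)]\otimes B$ is quasi-isomorphic to $B$.
\item[(H2)] Let $e$ be an endofunctor with a natural transformation $e\to\mathrm{id}$. For any diagram $F$, the induced map $\hocolim F\to\hocolim F\circ e\to\hocolim F$ is homotopic to the identity.
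\end{itemize}

The summands with $|T|\le n$ form a subcomplex. This defines the \emph{Cousin filtration}, which is bounded below and exhaustive.

\begin{lem}\label{lem:cousin}
There is a natural quasi-isomorphism $\gr_n\Cch(X,\cA)\simeq\Gamma(X^n,\DR\cM_n)_{\Sigma_n}$.
\end{lem}

\begin{proof}
The diagram defining $\gr_n$ receives an objectwise quasi-isomorphism from the diagram
\[
I\longmapsto\bigoplus_{T\in\mathsf Q(I),\,|T|=n}\Gamma(X^T,\DR\cM_T)=\Big(\C[\Hom_\cS(I,\{1,\dots,n\})]\otimes\Gamma(X^n,\DR\cM_n)\Big)_{\Sigma_n}.
\]
Apply (H1) and the exactness of $\Sigma_n$-coinvariants.
\end{proof}

\subsection{The BV algebra of zero modes}

Fix a propagator $P$, and write $H=\sum H^{ij}e_i\boxtimes e_j$ in a basis of $\HH$. Put
\[
\OBV=\Sym\HH^*,\qquad\DBV=\tfrac12\sum H^{ij}\partial_{e_i}\partial_{e_j}.
\]
This is a second order operator of degree $1$ and square zero. As in \cite{GL,Gui}, a \emph{trace map} is a chain map from $\Cch(X,\cA_E)$ to $(\OBV,-\DBV)$.

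\section{Construction of the trace map}

\subsection{Feynman integrals}

Let $\mathbf e\in\cE\otimes\HH^*$ be the tautological element. The assignment $a\mapsto a(\mathbf e)$ for $a\in\cL$ extends to a $\cD_X$-linear algebra map $\cV\to\cQ_X\otimes\OBV$. It is a chain map because $\nabla\mathbf e=0$. It induces maps
\[
\ev:C_I\longrightarrow\cU_I\otimes\OBV .
\]
By Example \ref{exa:comm} and the chain rule,
\begin{equation}\label{eq:ev}
\ev\circ\,\bd_{\Sym}=\db\circ\ev,\qquad\ev\circ\,\partial_H=\DBV\circ\ev .
\end{equation}
For $\eta\in\Gamma(X^I,C_I)$, pair with the constant test function $1$ and define
\[
\Tr_0(\eta)=\langle\ev\eta,1\rangle,\qquad \Tr(\eta)=\Tr_0(\cW\eta).
\]
For $\eta\in\Gamma(X^n,\cM_n)$, this is the formula of Theorem \ref{thm:intro1}. Expanding the exponential gives a finite sum over graphs without self-loops, with $P$ on the edges and $\mathbf e$ on the external legs.

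The function $1$ is killed by vector fields and by $\db$, and it restricts to $1$ on each diagonal. So both maps vanish on the image of $d_{\DR}$ and commute with the transition maps of the diagram. We extend them to $\Cch$ by zero on $\DR^{<0}$ and in positive simplicial degree. By \eqref{eq:ev} and Theorem \ref{thm:wick},
\begin{equation}\label{eq:chain}
\Tr_0\circ\,\bd_{\Sym}=0,\qquad
\Tr\circ\,\bd_\cA=\Tr_0\circ(\bd_{\Sym}-\partial_H)\circ\cW=-\DBV\circ\Tr .
\end{equation}
Thus $\Tr$ is a trace map.

\subsection{The chiral HKR theorem}

Let $\mathscr C(Y)=\Gamma(Y,\DR\cK_Y)$ be the complex of currents on a compact complex manifold $Y$. The next lemma is the homological contractibility of the Ran space. We recall the argument of Beilinson and Drinfeld; see \cite[\S\S3.4.1, 4.3.3]{BD} and \cite{Ga}.

\begin{lem}\label{lem:ran}
Pairing with $1$ is a quasi-isomorphism $\hocolim_{J\in\cS^{\mathrm{op}}}\mathscr C(X^J)\to\C$.
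\end{lem}

\begin{proof}
By de Rham's theorem, the left side computes the homology of the connected space $Z=\hocolim X^J$. Disjoint union defines a product $Z\times Z\to Z$ that is commutative and associative up to homotopy. Its restriction to the diagonal is homotopic to the identity, by (H2) applied to the fold maps $J\sqcup J\to J$.

Suppose that $n>0$ is minimal with $H_n(Z;\C)\neq0$. Then $H_n(Z\times Z)=H_n(Z)\oplus H_n(Z)$. The product acts by $(a,b)\mapsto ua+ub$, where $u$ is induced by multiplication by any point. Associativity gives $u^2=u$, and restriction to the diagonal gives $2u=1$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:hkr}
For the commutative differential $\bd_{\Sym}$, the map $\Tr_0:\Cch\to(\OBV,0)$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
Both sides are graded by polynomial degree. Fix $k\ge0$ and let $K=\{1,\dots,k\}$. For a map $f:K\to T$, put $\cL_f=\bigotimes_{a\in K}\mathrm{pr}_{f(a)}^*\cL$. The degree $k$ part of $\cV^{\boxtimes T}$ is $(\bigoplus_f\cL_f)_{\Sigma_k}$.

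Define $C^K_I$ and $\tilde C^K$ in the same way as $C_I$ and $\Cch$, replacing $\cM_T$ by $\bigoplus_f\omega_{[T]}\otimes\cL_f$. In the differential, $m$ is replaced by composition of $f$ with $T\to T/S$. The degree $k$ part of $\Tr_0$ is obtained by taking $\Sigma_k$-coinvariants of a map
\[
\Tr^K:\tilde C^K\longrightarrow(\HH^*)^{\otimes K}.
\]
It suffices to show that $\Tr^K$ is a quasi-isomorphism.

\smallskip
\noindent\emph{Step 1: passing to marked sets.}
Let $\cS_K$ be the category of pairs $(I,g)$, with $I\in\cS$ and $g:K\to I$ any map. Its morphisms are the surjections compatible with $g$. Put
\[
F(I,g)=\Gamma\big(X^I,\DR(\cU_I\otimes\cL_g)\big),\qquad N=\hocolim_{\cS_K^{\mathrm{op}}}F .
\]
The projection formula gives chain maps $\cU_I\otimes\cL_g\to C_I^K$, and hence a map $N\to\tilde C^K$. It respects the Cousin filtrations.

For $f:K\to\{1,\dots,n\}$, let $B_f=\Gamma(X^n,\DR(\omega_{[n]}\otimes\cL_f))$. The proof of Lemma \ref{lem:cousin} identifies $\gr_n\tilde C^K$ with $(\bigoplus_fB_f)_{\Sigma_n}$. In the same way, $\gr_nF$ receives an objectwise quasi-isomorphism from
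\[
\Big(\bigoplus_f\C\big[\Hom_{\cS_K}(-,(\{1,\dots,n\},f))\big]\otimes B_f\Big)_{\Sigma_n}.
\]
By (H1), $\gr_nN$ is also identified with $(\bigoplus_fB_f)_{\Sigma_n}$. The map $N\to\tilde C^K$ induces the identity on this complex, so it is a quasi-isomorphism.

\smallskip
\noindent\emph{Step 2: a retraction.}
Let $\sigma:\cS\to\cS_K$ send $J$ to $J\sqcup K$ with the inclusion of $K$. Put $N'=\hocolim_{\cS^{\mathrm{op}}}F\circ\sigma$. The surjections $(\mathrm{id},g):I\sqcup K\to I$ form a natural transformation from the endofunctor $(I,g)\mapsto\sigma(I)$ to the identity. The resulting self-map of $N$ factors through $N'$, and it is homotopic to the identity by (H2). Hence $N'\to N$ is surjective on cohomology.

\smallskip
\noindent\emph{Step 3: computing $N'$.}
In $F(\sigma J)$ the coefficient module is $\cO_{X^J}\boxtimes\cL^{\boxtimes K}$, which is $\cO$-flat. By Proposition \ref{prop:unit}(2) we may therefore replace $\cU_{J\sqcup K}$ by $\cK_{X^J\times X^K}$.

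We have $\cL^{\boxtimes K}=\cD_{X^K}\otimes(E^\vee)^{\boxtimes K}$. For any right $\cD_{X^K}$-module $M$, the module $M\otimes_\cO\cL^{\boxtimes K}$ is induced, so its de Rham complex resolves $M\otimes(E^\vee)^{\boxtimes K}$. Apply this in the directions of $X^K$. It shows that $F(\sigma J)$ maps quasi-isomorphically to the continuous dual of
\[
\Omega^\bullet(X^J)\,\widehat\otimes\,\cE^{\widehat\otimes K},
\]
where $\Omega^\bullet$ is the smooth de Rham complex. By \eqref{eq:kunneth}, restriction to $\Omega^\bullet(X^J)\otimes\HH^{\otimes K}$ is a homotopy equivalence. We obtain quasi-isomorphisms
\[
F(\sigma J)\longrightarrow\mathscr C(X^J)\otimes(\HH^*)^{\otimes K},
\]
natural in $J$. Following them by the pairing with $1$ gives the restriction of $\Tr^K$. By Lemma \ref{lem:ran}, the composite
\[
N'\longrightarrow N\longrightarrow\tilde C^K\xrightarrow{\ \Tr^K\ }(\HH^*)^{\otimes K}
\]
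is a quasi-isomorphism.

The first arrow is therefore injective on cohomology, and it is bijective by Step 2. The second is a quasi-isomorphism by Step 1. Hence so is $\Tr^K$.
\end{proof}

\subsection{Trace map on chiral Weyl algebras}

\begin{thm}\label{thm:main}
For every propagator, $\Tr:\Cch(X,\cA_E)\to(\OBV,-\DBV)$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
It is a chain map by \eqref{eq:chain}. Filter both sides by polynomial degree. These filtrations are bounded below. They are exhaustive because each $X^I$ is compact. Contractions and $\DBV$ lower the degree, so the associated graded map is the map $\Tr_0$ of Theorem \ref{thm:hkr}.
\end{proof}

\begin{cor}\label{cor:line}
Suppose that $\kappa$ is the inverse of a symplectic pairing $E\otimes E\to\omega_X$ of degree $d-1$. Let $\HH_{\mathrm{odd}}$ be the part of $\HH$ of odd total parity. Then the chiral homology of $\cA_E$ is one-dimensional. The trace identifies it with $\det\HH_{\mathrm{odd}}^*$, placed in homological degree $\sum_jj\dim\HH^j_{\mathrm{odd}}$.
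\end{cor}

\begin{proof}
Here $\kappa$ is the kernel of the identity of $\cE$ with respect to $\int_X\langle-,-\rangle$. By \eqref{eq:P}, $-H$ is then the kernel of the identity of $\HH$, so it is nondegenerate. In suitable even coordinates $x_i$ and odd coordinates $\xi_i$, we have $\DBV=\sum_i\partial_{x_i}\partial_{\xi_i}$. The cohomology of $(\C[x,\xi],\partial_x\partial_\xi)$ is spanned by $\xi$. So that of $\OBV$ is spanned by $\prod_i\xi_i$.
\end{proof}

\subsection{Interactions}

Let $R$ be a finite-dimensional graded commutative local $\C$-algebra with maximal ideal $\mathfrak m$. A \emph{local interaction} is an even element $\tau\in\Gamma(X,\cM_1)\otimes\mathfrak m$ of degree $0$. A \emph{total derivative} is an element of the image of $\Gamma(X,\cM_1\otimes\Theta_X)\to\Gamma(X,\cM_1)$.

Let $N$ be a set of $r$ extra points, and let $p:X^{I\sqcup N}\to X^I$ be the projection. We define a map
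\[
\textstyle\int_r:p_\bullet C_{I\sqcup N}\longrightarrow C_I
\]
as follows. If $I\to T$ is surjective, it is the map $\Delta_*^{(I\sqcup N/T)}\cM_T\to\Delta_*^{(I/T)}\cM_T$ that restricts differential operators to functions pulled back by $p$. It is zero on the other summands. This map is linear over $\cQ_{X^I}$ and $\cD_{X^I}$, and it kills derivatives in the extra points.

We say that $\tau$ solves the \emph{local quantum master equation} if
\[
\MC(\tau)=\sum_{r\ge1}\frac1{r!}\int_{r-1}\ell_r(\tau^{\boxtimes r})
\]
is a total derivative. Define
\[
\bd_\tau\eta=\sum_{r\geq0}\frac1{r!}\int_r\bd_\cA(\eta\boxtimes\tau^{\boxtimes r}),\qquad
\Tr_\tau(\eta)=\sum_{r\ge0}\frac1{r!}\Tr(\eta\boxtimes\tau^{\boxtimes r}).
\]
All these sums are finite, since $\mathfrak m$ is nilpotent.

\begin{thm}\label{thm:int}
Suppose that $\tau$ solves the local quantum master equation. Then $\bd_\tau$ defines a homotopy chiral algebra $\cA_E^\tau$ over $R$, and
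\[
\Tr_\tau:\Cch(X,\cA_E^\tau)\longrightarrow(\OBV\otimes R,-\DBV)
\]
is a quasi-isomorphism. The element $Z=1+\sum_{r\geq1}\Tr(\tau^{\boxtimes r})/r!$ satisfies $\DBV Z=0$.
\end{thm}

\begin{proof}
Let $\Psi_r$ denote either $\int_r\circ\,\bd_\cA$ or $\Tr$, applied to sections of $C_{I\sqcup N}$ with $|N|=r$. In both cases $\Psi_r$ has three properties. It is symmetric in the extra points. It kills total derivatives in any one of them. Finally, $\Psi_r=\Psi_{r-j}\circ\int_j$ on any summand in which each of $j$ chosen extra points is identified with a point that is not chosen. For $\int_r\circ\,\bd_\cA$ these follow from $\cD$-linearity and (a). For $\Tr$ they hold because the test function is constant.

Let $\eta$ lie in the summand indexed by $T$. Split $\bd_\cA(\eta\boxtimes\tau^{\boxtimes N})$ according to the subset $S\subset T\sqcup N$ on which the operation acts. By (b) and (R2), the factors $\tau$ indexed by $N\setminus S$ are unaffected, and so is $\eta$ when $S\subset N$. Apply $\Psi_r/r!$ and sum over $r$, using $\frac1{r!}\binom rj=\frac1{j!(r-j)!}$ with $j=|S\cap N|$. We get
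\[
\sum_r\frac1{r!}\Psi_r\bd_\cA(\eta\boxtimes\tau^{\boxtimes r})
=\sum_r\frac1{r!}\Psi_r(\bd_\tau\eta\boxtimes\tau^{\boxtimes r})
\pm\sum_r\frac1{r!}\Psi_{r+1}(\eta\boxtimes\MC(\tau)\boxtimes\tau^{\boxtimes r}).
\]
The first sum on the right comes from the subsets $S$ that meet $T$. The second comes from the subsets $S\subset N$, and it vanishes by hypothesis.

For $\Psi_r=\int_r\circ\,\bd_\cA$, the identity reads $0=\bd_\tau^2\eta$. For $\Psi_r=\Tr$, it reads $-\DBV\Tr_\tau\eta=\Tr_\tau\bd_\tau\eta$. With $\eta$ omitted, only the second sum is present, and we get $\DBV Z=0$.

Linearity, the Leibniz rule and (a) pass from $\bd_\cA$ to $\bd_\tau$. So does (b), because in each term of $\bd_\tau$ all the extra points collide with a single cluster of the original points. As before, $\Tr_\tau$ extends to $\Cch$. On the graded pieces of the finite $\mathfrak m$-adic filtration it equals $\Tr\otimes1$. It is therefore a quasi-isomorphism by Theorem \ref{thm:main}.
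\end{proof}

\section{Examples}

\subsection{Riemann surfaces}\label{sec:curves}

Let $d=1$, let $E$ be a Hermitian symplectic bundle as in \cite{Gui}, and let $\HH$ be the space of harmonic forms. We suppress normalizing factors of $\pm2\pi i$. The Szeg\H{o} kernel $P$ is a propagator in our sense.

Let $C_I'\subset C_I$ consist of the sections whose coefficient forms lie in $\cQ_{X^T}(*\Delta_T)\subset\cQ_{[T]}$. Such a form is a smooth form times a meromorphic function. So by (R1) and (R3), $\Res_S$ vanishes on it for $|S|\geq3$. For $|S|=2$, the map $\Res_S$ is the usual unit chiral operation, by (R2). Hence $C'_I$ is a subcomplex.

In \cite[\S5.2]{Gui}, the Dolbeault resolution of the Beilinson--Drinfeld Weyl algebra is identified with that of $\omega_X\otimes\cV$ by a normal ordering map. Locally this map is the exponential of the self-loop with the regular part of $P$. It carries the chiral product to $m\circ\Res_{\{1,2\}}\circ\,e^{\partial_P^{12}}$. It carries $\db$ to $\db-\partial_H^{11}$, because $\db$ of the regular part is $H$. So it identifies the Chevalley--Cousin complex of \cite{Gui} with $(C_I',\bd_\cA)$.

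Both $\cQ_{X^T}(*\Delta_T)$ and $\cQ_{[T]}$ are quasi-isomorphic to the complex of extendable $(0,\bullet)$-currents on $\Conf_T$ (Section \ref{app:resol}). By Lemma \ref{lem:cousin}, the inclusion $C'_I\subset C_I$ induces a quasi-isomorphism of chiral chain complexes.

The two trace maps are given by the same Wick formula followed by a trace on the unit. The unit traces agree on one point, kill total derivatives, and satisfy the same Stokes formula. For $n\geq2$ every top degree form in $\omega_{X^n}\otimes\cQ_{X^n}(*\Delta)$ is $\db_0$-exact, because the algebraic variety $\Conf_n$ is affine over $X$. So they agree by induction on $n$. Thus $\Tr$ restricts to the trace map of \cite{Gui}.

A case with derivatives in the pairing is the chiral boson. Here $E=\omega_X$, and $\kappa$ is the residue of $dz\,dw/(z-w)^2$. The Bergman bidifferential is a propagator with $H=0$. So the chiral homology is $\Sym H^0(X,\omega_X)^*$ tensored with an exterior algebra on one generator.

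\subsection{The $\beta\gamma$ system}

Let $V$ be a holomorphic vector bundle on $X$, with $d$ arbitrary. Put $E=V\oplus(V^\vee\otimes\omega_X)[d-1]$, with its natural pairing. By Serre duality, $\HH$ is the sum of the spaces $H^j(X,V)$ in degree $j$ and their duals in degree $1-j$. Corollary \ref{cor:line} gives
\[
H^{\mathrm{ch}}_\bullet(X,\cA_E)\simeq\bigotimes_j\det H^j(X,V)^{(-1)^j}.
\]
This line lies in homological degree $\sum_{j\text{ odd}}j\,h^j(V)+\sum_{j\text{ even}}(1-j)h^j(V)$.

The pairing of $V$ with $V^\vee\otimes\omega_X$ defines the current $J=\beta\gamma\in\Gamma(X,\cM_1)$, of degree $-1$. It is killed by $\nabla$, so $\ell_1J=-\partial_H^{11}J$ is a smooth $(d,d)$-form. The function $\Tr(J)$ is the Serre pairing on $\HH$, and applying $\DBV$ to it gives the supertrace of the identity of $H^\bullet(X,V)$, up to sign. By \eqref{eq:chain},
\[
\int_X\ell_1J=-\DBV\Tr(J)=\pm\chi(X,V).
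\]
Thus the self-loop term in \eqref{eq:d} is the ghost number anomaly.

\section{Appendix}

\subsection{Residues on the Fulton--MacPherson compactification}\label{app:res}

We recall the local form of principal values; see \cite{HL} and \cite[\S2]{AW}. Let $t_1,\dots,t_r$ be part of a holomorphic coordinate system, and let $\beta$ be smooth. The principal value of $\beta/t_1^{m_1}\cdots t_r^{m_r}$ does not depend on the coordinates. It equals $\beta$ times the tensor product of the one-variable distributions $[t_j^{-m_j}]$. These satisfy
\[
t[t^{-m}]=[t^{1-m}],\qquad\partial_t[t^{-m}]=-m[t^{-m-1}],\qquad\partial_{\bar t}[t^{-m}]=c_m\,\partial_t^{m-1}\delta ,
\]
where $c_m$ is a constant. In particular, principal values commute with $\partial$ and with multiplication by smooth forms. For a holomorphic vector field $\xi$ on $X^I$, the Lie derivative of a top degree form $\alpha\wedge\pi^*\varphi$ is $\partial$ of a semi-meromorphic form. So its principal value integral vanishes. This proves that $\alpha\mapsto[\alpha]$ is $\cD_{X^I}$-linear.

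\begin{proof}[Proof of Proposition \ref{prop:unit}(1)]
Suppose that a nonzero section $\sum_T u_T$ maps to zero. Choose $T$ of maximal cardinality with $u_T\neq0$. Near a point of $\Conf_T\subset X^I$, the other terms vanish. The coefficients of the normal derivatives in $u_T$ therefore vanish on $\Conf_T$, and so they are zero. This contradiction proves injectivity.

For the residue formula we use the standard charts of $X[I]$ given by screens \cite{FM}. A chart is attached to a nested family of subsets of $I$, called clusters. Its coordinates are the positions of the maximal clusters and isolated points, together with a scale $t_S$ and a normalized screen $v_S$ for each cluster $S$. A maximal subcluster or point $c$ of $S$ has position
\[
x_c=x_S+\Big(\prod_{S'\supseteq S}t_{S'}\Big)v_{S,c},
\]
and $D_S=\{t_S=0\}$.

Fix a cluster $S$ and put $t=t_S$. Let $v$ consist of $v_S$ and of the coordinates $t_{S'},v_{S'}$ with $S'\subsetneq S$. Let $u$ denote the remaining coordinates. The formula above shows that $u$ is a standard chart of $X[I/S]$, whose boundary is given by the scales occurring in $u$. It also shows that $\pi(0,u,v)=\Delta\pi(u)$, where $\Delta:X^{I/S}\to X^I$.

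Since $\pi$ is proper, a partition of unity reduces us to a form $\alpha$ compactly supported in one chart. Then $\db[\alpha]-\db_0[\alpha]$ is a sum of one term for each cluster $S$. Write $\alpha=\beta/t^mu^av^b$, where the monomials $u^a$ and $v^b$ involve only scales. The value of the term for $S$ on a test form $\varphi$ is a constant times
\[
\mathrm{p.v.}\!\int_{t=0}\frac{\partial_t^{m-1}\big(\iota_{\partial_t}\beta\wedge\pi^*\varphi\big)}{u^av^b}.
\]
The map $\pi$ is holomorphic. So $\partial_t$ kills the forms $\pi^*d\bar z$, and it produces only holomorphic derivatives of the coefficients of $\varphi$. On $t=0$, the numerator is therefore a finite sum
\[
\sum_\nu\beta_\nu(u,v)\wedge\pi^*\Delta^*(\partial_z^\nu\varphi),
\]
where $\beta_\nu$ is smooth with compact support and the second factor depends only on $u$.

Take the principal value integral of $\beta_\nu/v^b$ over $v$. This is the pairing of a fixed distribution with a smooth family of test forms, so the result $\gamma_\nu(u)$ is smooth with compact support. Our term is thus
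\[
\varphi\longmapsto\sum_\nu\big\langle[\gamma_\nu/u^a],\Delta^*\partial_z^\nu\varphi\big\rangle ,
\]
which is a section of $\Delta_*\omega_{[I/S]}$. Finally, $\db$ commutes with pushing currents forward, so the whole of $\cU_I$ is a subcomplex.
\end{proof}

\subsection{Comparison with all currents}\label{app:resol}

Write $\Gamma_Z\cK$ for the currents supported on $Z$. We use the following classical facts; see \cite{Ma} and \cite[\S3]{Ka}.
\begin{itemize}
\item[(i)] A current supported on a finite union of closed analytic sets is locally a sum of currents supported on the individual sets.
\item[(ii)] A current supported on a submanifold is locally, and uniquely, a finite sum of normal derivatives of currents carried by the submanifold.
\item[(iii)] Multiplication by a nonzero holomorphic function is locally surjective on currents.
\item[(iv)] A current on the complement of a closed analytic set $Z$ extends across $Z$ if and only if it is locally bounded by a seminorm $\sup_{|\nu|\le n}\mathrm{dist}(\cdot,Z)^{-n}|\partial^\nu\varphi|$, where $\partial^\nu$ runs over real derivatives.
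\end{itemize}

\begin{proof}[Proof of Proposition \ref{prop:unit}(2)]
Let $Z_n\subset X^I$ be the set of tuples with at most $n$ distinct entries. Filter $\cK_{X^I}$ by the subcomplexes $\Gamma_{Z_n}\cK_{X^I}$, and give $\cU_I$ its Cousin filtration. By (i), the map on $\gr_n$ is the direct sum over $|T|=n$ of the maps
\[
\Delta_*(\omega_{[T]},\db_0)\longrightarrow\Delta_*\big(\cK_{X^T}/\Gamma_{\Delta_T}\cK_{X^T}\big)\longrightarrow\Gamma_{X^T}\cK_{X^I}/\Gamma_{\Delta_T}\cK_{X^I}.
\]

Let $w$ be normal coordinates to $X^T$. By (ii), the last complex is locally the tensor product of $\cK_{X^T}/\Gamma_{\Delta_T}\cK_{X^T}$ with the complex of currents supported at $w=0$. The latter is dual to the formal Dolbeault complex $\C[[w,\bar w]][d\bar w]$. So it is quasi-isomorphic to its subcomplex $\C[\partial_w]\delta$. This shows that the second arrow is a quasi-isomorphism.

Since $\Delta_*$ is exact, it remains to treat $\omega_{[T]}\to\cK_{X^T}/\Gamma_{\Delta_T}\cK_{X^T}$. The target is the sheaf of extendable currents on $\Conf_T$. In local coordinates, $\pi^{-1}$ is given by rational functions, and the distances to $D$ and to $\Delta_T$ are bounded by powers of each other. By (iv), the target is therefore also $\pi_\bullet(\cK_{X[T]}/\Gamma_D\cK_{X[T]})$.

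A current supported on a hypersurface is locally killed by a power of its equation. Together with (iii), this gives
\[
\cK_{X[T]}/\Gamma_D\cK_{X[T]}=\cK_{X[T]}\otimes_\cO\cO(*D).
\]
The inclusion of smooth forms in currents is a quasi-isomorphism. It remains one after tensoring with the flat module $\cO(*D)$. Both sides are bounded complexes of fine sheaves, so it remains one after applying $\pi_\bullet$. The resulting map is the one we had to consider.
\end{proof}

The last paragraph applies to any hypersurface. For $d=1$ it applies directly to $\Delta_T\subset X^T$, which gives the comparison used in Section \ref{sec:curves}.

\end{document}
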